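\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Uniform finiteness of de Rham cohomology of subanalytic sets in rigid analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{satz}{\bf\thesatz}\ }
\newenvironment{pf}{\par\noindent{\sc Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\G}{{\bf G}_m}
\newcommand{\HH}{{\cal H}}
\newcommand{\m}{\mathfrak m}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}
\maketitle

\begin{abstract}
Over any complete non-archimedean field of characteristic zero, every overconvergent subanalytic subset of a quasi-compact smooth dagger space has finite dimensional de Rham cohomology, and the dimension is bounded in subanalytic families. This applies to the complement of the image of any morphism of quasi-compact dagger spaces. The main step replaces the fibres of an analytic family by semi-algebraic sets of bounded complexity with the same cohomology.
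\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $k$ be a field of characteristic $0$, complete for a non-trivial non-archimedean absolute value. On a rigid space with boundary, de Rham cohomology has to be computed with overconvergent forms, that is, on a dagger space \cite{gk00}. For $k$ discretely valued of mixed characteristic, Grosse-Kl\"onne \cite[Theorem A]{gk02} proved that $H^*_{dR}(X-(U\cup Z))$ is finite dimensional if $X$ is a quasi-compact smooth dagger space, $U$ is quasi-compact open and $Z$ is Zariski closed. He later allowed singularities \cite{gk04}. For quasi-compact smooth spaces, Berkovich \cite{be07} and Vezzani \cite{ve} removed the discreteness assumption. Le Bras and Vezzani \cite{lbv} proved a relative finiteness theorem which covers smooth proper families.

These results leave two questions open. First, $U\cup Z$ is the image of a very special morphism. General images are not even semianalytic, as Osgood's map $(u,v)\mapsto(u,uv,ug(v))$ with $g$ transcendental shows. They lead to the overconvergent subanalytic sets of Schoutens \cite{sch} and Martin \cite{ma16}, here simply called {\it subanalytic} (see \ref{sub}). Second, one wants the Betti numbers to stay bounded in families which are neither smooth nor proper. We settle both questions.\\

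{\bf Theorem A:} (=Theorem \ref{main}) {\it Let $X$ be a quasi-compact smooth $k$-dagger space, $B$ an affinoid space and $T\subset X\times B$ a subanalytic set. There is a constant $C$ such that
$$\sum_q\dim_LH^q_{dR}(T_b)\le C$$
for every complete extension $L$ of $k$ and every $b\in B(L)$.}\\

The sets $T_b$ need not be open, nor even locally closed. The theorem of \cite{gk02} is the case $Y=U\sqcup Z$ of the following corollary.\\

{\bf Corollary B:} (=Corollary \ref{image}) {\it For every morphism $f:Y\to X$ of quasi-compact dagger spaces with $X$ smooth, $H^*_{dR}(X-f(Y))$ is finite dimensional. The same holds for any finite Boolean combination of such images.}\\

For cohomology with compact support we need no overconvergence of the morphisms. Let $\B^n$ be the closed unit polydisc.\\

{\bf Theorem C:} (=Theorem \ref{compact}) {\it Let $T\subset\B^l\times\B^n$ be a finite Boolean combination of images of arbitrary morphisms of affinoid spaces. Then the compactly supported de Rham Betti numbers of the locally closed fibres $T_b\subset\B^n_L$ are bounded. In particular, the fibres of any morphism of affinoid spaces have bounded de Rham Betti numbers.}\\

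The closest earlier result on subanalytic sets that we know is $\ell$-adic: Martin proved finiteness of compactly supported cohomology for a single locally closed subanalytic set (see \cite{ma14} and the introduction of \cite{ma16}). Our uniform bounds come from:\\

{\bf Theorem D:} (=Theorem \ref{alg}) {\it Let $Y\subset\B^l\times\B^n$ be Zariski closed. Every geometric fibre $Y_b$ has the de Rham cohomology of a compact semi-algebraic set whose complexity is bounded independently of $b$.}\\

The constants are not effective. We do not treat Lipshitz's larger class of subanalytic sets \cite{li}. For non-compact combinations of non-overconvergent images we obtain only Theorem C, and no statement on ordinary cohomology.

Section 0 fixes the definitions. Section 1 contains a Poincar\'e lemma for fibrations in discs and a descent theorem. Much more general descent results over $p$-adic fields are in \cite{ablrs}, and the use of descent to bound the cohomology of images comes from \cite{gvz}. In section 2 we bound the cohomology of semi-algebraic sets. As in \cite{gk02}, alterations and a product decomposition of tubes reduce this to rigid cohomology; the induction on the degree is that of Gabber and Berkovich (cf.\ \cite{be15}). Section 3 proves Theorem D. Its models are Thom's lemma in real geometry and Mostowski's algebraization of analytic germs \cite{mo}, and it uses a variant of the rings of Cluckers and Lipshitz \cite{cl}. Section 4 passes from compact sets to arbitrary ones.

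\addtocounter{section}{-1}
\section{Germs and subanalytic sets}

\para\label{germs} Analytic spaces are Hausdorff Berkovich spaces \cite{be93}. Affinoid means strictly affinoid, and smooth spaces have no boundary. We write $k^\circ$ for the valuation ring, $\tilde k$ for the residue field, and $\Gamma=\sqrt{|k^\times|}$. Boolean combinations are finite. For a subset $S$ of a smooth space $M$ put
$$H^q(S)=H^q_{dR}(S)=\mathbb H^q(S,\Omega_M^\bullet|_S),$$
where $|_S$ is the restriction of abelian sheaves. For locally closed $S$ define $H^q_c(S)$ likewise, with compact supports. It vanishes for $q>2\dim M$ by \cite[1.2.18]{be93}. Put $h^q=\dim H^q$, $h=\sum_qh^q$ and $h_c=\sum_q\dim H_c^q$. We use the following standard facts.

(a) For compact $S$ we have $H^q(S)=\varinjlim_WH^q(C_W)$. Here $W$ runs through the neighbourhoods of $S$ which are finite unions of affinoid domains, and $C_W$ is a \v Cech--de Rham complex of $W$, a complex of Banach spaces.

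(b) For a continuous map $\phi$ of compact spaces, $R\phi_*$ commutes with restriction to any subset of the target.

(c) For a finite covering of $S$ by relatively closed sets $S_j$ we have $h(S)\le\sum_{I\neq\emptyset}h(\cap_{j\in I}S_j)$, and similarly for $h_c$. For $S'$ closed in $S$ we have $h_c(S)\le h_c(S')+h_c(S-S')$.

\begin{lem}\label{bool} Let $A_1,\dots,A_s\subset S$ be compact sets. Suppose $h(A_I)\le C$ for all $A_I=\cap_{j\in I}A_j$, including $A_\emptyset=S$. Then $h_c(T)\le3^sC$ for each locally closed Boolean combination $T\subset S$ of the $A_j$.
\end{lem}

\begin{pf} The set $A_I^0=A_I-\cup_{j\notin I}A_j$ has $h_c\le2^{s-|I|}C$, by the resolution of its constant sheaf by those of the $A_J$, $J\supset I$. Order the $I$ by decreasing cardinality. This filters $T$ by closed subsets whose successive differences are among the $A_I^0$.
\end{pf}

\para Let $X$ be a quasi-compact smooth dagger space, quasi-separated as in \cite{gk02}. By a subset of $X$ we mean a subset of the associated compact Berkovich space. An affinoid piece of $X$ is $M\cap\B^n$, where $M$ is the smooth space defined by the same equations in a slightly larger open polydisc. On this piece the restrictions of the $\Omega^j_M$ are acyclic, and their sections are the overconvergent forms. They glue to a complex on $X$, which defines $H^q_{dR}(T)$ for all $T\subset X$. If $T$ is a paracompact open set or a compact analytic domain, a locally finite affinoid covering shows that this is the de Rham cohomology of the dagger space $T$.

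\para\label{sub} A subset of an affinoid space $X$ is {\it semianalytic} if it is a Boolean combination of sets $\{|f|\le|g|\}$. It is {\it subanalytic} if it is the projection of $E\cap(X\times\B^m)$, with $E$ semianalytic in $X\times\B^m(r)$ for some radius $r>1$. Subanalytic sets are stable under Boolean operations, preimages, and images under closed immersions \cite[\S\S1.1--1.4]{ma16}. If $X$ is a quasi-compact dagger space and $B$ is affinoid, we call $T\subset X\times B$ subanalytic if $T\cap(X_\alpha\times B)$ is so for the members $X_\alpha$ of some finite affinoid covering of $X$.

For affinoid $X$, call $A\subset X$ {\it basic} if it is the projection of the common zero set in $X\times\B^m(\sigma)$ of finitely many functions on $X\times\B^m(r)$, for polyradii with $\sigma_\nu<r_\nu$ in $\Gamma$.

\begin{lem}\label{basic} A subanalytic subset of an affinoid space is a Boolean combination of basic sets.
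\end{lem}

\begin{pf} The set $\{|f|\le\sigma|g|\}$ is basic, being the projection of $\{f=tg,\ |t|\le\sigma\}$. This settles semianalytic sets. For $\sigma<r$ consider
$$\phi:Y=\{f=tg\}\subset X\times\B^1(r)\longrightarrow X,\qquad X_0=\{|f|\le\sigma|g|\ne0\}.$$
By the theorem of Schoutens and Martin \cite[\S1.4]{ma16}, a subanalytic set is a finite union of sets obtained from semianalytic ones by finitely many operations $E\mapsto\phi(E)\cap X_0$. As $\phi$ is bijective over $X_0$, such an operation respects Boolean combinations, with complements taken in $X_0$. It sends a basic set $E$ to the intersection of $X_0$ with the basic set $\phi(E\cap\{|t|\le\sigma\})$.
\end{pf}

\section{Discs and descent}

Let $x$ be a point of a smooth space $M$. By \cite[3.4.1]{be93}, finite \'etale coverings of the germ $(M,x)$ correspond to finite \'etale $\HH(x)$-algebras. So a finite Galois extension of $\HH(x)$, with group $G$, comes from a $G$-covering of a neighbourhood with a single point above $x$. For compact $P\subset\A^m_{\HH(x)}\subset M\times\A^m$ with preimage $P'$ we have $H^q(P)=H^q(P')^G$. We refer to this as Galois descent.

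\begin{lem}\label{disc} Let $P\subset M\times\A^1$ be compact, with image $S\subset M$. Suppose that for each $x\in S$ the fibre $P_x$ becomes a disc $\{|t-a|\le r_0\}$, with $a\in L$ and $r_0\ge0$, over some finite extension $L$ of $\HH(x)$. Then $H^*(S)\cong H^*(P)$.
\end{lem}

\begin{pf} By \ref{germs}(b) and Galois descent we may assume $S=\{x\}$ and $a\in\HH(x)$. Consider the sets $\{|t-a'|\le r\}\subset U\times\A^1$, where $U$ is an affinoid neighbourhood of $x$, $a'\in{\cal O}(U)$ and $r>\max(r_0,|a'(x)-a|)$. Since ${\cal O}_{M,x}$ has dense image in $\HH(x)$, they form a filtered family of compact neighbourhoods of $P$ with intersection $P$. Hence they form a basis of neighbourhoods. The sections $t=a'$ give injectivity. The homotopy operator $\int_{a'}^t$ converges after any decrease of $r$, which gives surjectivity.
\end{pf}

\begin{kor}\label{inv} Let $f:M'\to M$ be a morphism of smooth spaces inducing a homeomorphism $S'\to S$, with $\HH(y)=\HH(f(y))$ for all $y\in S'$. Then $H^*(S)\cong H^*(S')$, and likewise for $H_c^*$.
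\end{kor}

\begin{pf} We show that $\Omega^\bullet_{M,f(y)}\to\Omega^\bullet_{M',y}$ is a quasi-isomorphism. If $f$ is smooth, it factors near $y$ through an \'etale map to $M\times\A^m$. This map has trivial residue extension at $y$, so it is a local isomorphism. Now apply \ref{disc} $m$ times with $r_0=0$. In general, apply the smooth case to both projections of $M'\times M$, at the point of the graph above $y$.
\end{pf}

Applying this to graphs, we see that the cohomology of an analytic space embedded in a smooth space does not depend on the embedding. In particular $H^*(Y)$ is defined for every affinoid space $Y$; compare \cite{gk02,gk04}. For a separated $k^\circ$-scheme $X$ of finite presentation, let $X_\eta\subset X_k^{an}$ be the generic fibre of its completion. If $X$ is closed in $\A^n_{k^\circ}$, then $X_\eta=X_k^{an}\cap\B^n$.

\begin{pro}\label{descent} Let $P\subset\B^n\times\B^m$ be Zariski closed, with image $S\subset\B^n$. Let $P^{[p]}$ be its $(p+1)$-fold fibre product over $\B^n$. Then $h^q(S)\le\sum_{p=0}^qh^{q-p}(P^{[p]})$.
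\end{pro}

\begin{pf} The direct images of the Godement resolutions of the $\Omega^\bullet|_{P^{[p]}}$ form a cosimplicial complex of sheaves on $S$. It suffices to show that $\Omega^\bullet|_S$ maps quasi-isomorphically to its total complex. By \ref{germs}(b), this follows if for all $x\in S$ and all $q$ the complex
$$0\to H^q(\{x\})\to H^q(P_x^{[0]})\to H^q(P_x^{[1]})\to\cdots$$
is exact. This complex makes sense for any point $x$ of a smooth space $M$ and any non-empty Zariski closed $P_x\subset\B^m_{\HH(x)}$. By Galois descent we may assume that $P_x$ has an $\HH(x)$-rational point $y$. By \ref{inv}, the complex is unchanged by the base change $(M\times\A^m,y)\to(M,x)$. After this base change, the diagonal is an analytic section of $M\times\A^m\to M$ passing through $P_x$. Inserting it as an extra coordinate gives a contracting homotopy.
\end{pf}

The next lemma is a variant of \cite[2.1]{gk02}.

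\begin{lem}\label{torus} Let $X$ be an affine $k^\circ$-scheme of finite presentation. Let $D\subset(\G^r)^{an}$ be a non-empty compact set defined by finitely many inequalities $|t^a|\le\lambda$ with $a\in\mathbb Z^r$, $\lambda\in\Gamma$. Then $h(X_\eta\times D)=2^rh(X_\eta)$.
\end{lem}

\begin{pf} There is a basis of neighbourhoods $W\times D'$ with $W$ affinoid and $D'$ of the same kind as $D$. Expand forms as $\sum_\nu t^\nu\omega_\nu$, with $\omega_\nu$ in $\Omega^\bullet(W)\otimes\bigwedge(dt_1/t_1,\dots,dt_r/t_r)$. For $\nu\neq0$ choose $j$ with $\nu_j\ne0$. Contraction with $\nu_j^{-1}t_j\partial/\partial t_j$ is a contracting homotopy of the $\nu$-part. As $|\nu_j^{-1}|$ grows at most polynomially, the sum of these homotopies converges after shrinking $D'$. Only the part $\nu=0$ remains.
\end{pf}

\begin{lem}\label{base} Let $S\subset\A^n$ be compact and $L/k$ a complete extension. Then $h^q(S)\le h^q(S_L)$. Equality holds if $S=X_\eta$ with $X$ affine.
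\end{lem}

\begin{pf} We have $H^q(S_L)=\varinjlim H^q(C_W\hat\otimes L)$. Recall that $\hat\otimes$ over $k$ preserves kernels and surjections of Banach spaces. A relation $\sum\lambda_j\alpha_j=d\beta$, with $\lambda_j\in L$ and cocycles $\alpha_j\in C_W$, holds in $C_W\hat\otimes E$ for some closed subspace $E\subset L$ of countable type. Continuous functionals separate the points of $E$. So a non-trivial relation over $L$ gives one over $k$, which proves the inequality.

If $S=X_\eta$, there is a decreasing sequence of affinoid neighbourhoods $W_m$ which is a basis. Let $C_m$ be their de Rham complexes and $Z_m\subset C^q_m$ the cocycles. We may assume that a finite dimensional $F\subset Z_1$ maps onto $H^q(S)$. Fix $m$. For $m'\ge m$ consider the Banach space of those $(z,c,f)\in Z_m\times C_{m'}^{q-1}\times F$ with $z=dc+f$ on $W_{m'}$. The images of these spaces exhaust $Z_m$. By Baire's theorem and the open mapping theorem, one of them maps onto $Z_m$. Applying $\hat\otimes L$ shows that $F$ spans $H^q(S_L)$.
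\end{pf}

\section{De Rham cohomology of semi-algebraic sets}

\para\label{ultra} Let $(k_i)_{i\in\mathbb N}$ be algebraically closed complete non-archimedean fields of characteristic $0$. Fix a non-principal ultrafilter on $\mathbb N$. The ultraproduct $K$ of the $k_i$ is an algebraically closed valued field. Let $V$ be its valuation ring, $\m$ the maximal ideal and $\tilde K$ the residue field.

A scheme $X$ of finite presentation over $V$ (resp.\ $\tilde K$) gives schemes $X_i$ over $k_i^\circ$ (resp.\ $\tilde k_i$) for almost all $i$, and similarly for morphisms. First order statements pass between $K$ and almost all $k_i$. A sequence is {\it bounded} if almost all of its terms are below a fixed integer.

\begin{lem}\label{smooth} If $Y$ is a smooth affine $V$-scheme, then $h(Y_{i,\eta})$ is bounded.
\end{lem}

\begin{pf} For a smooth projective $\tilde K$-scheme $E$ the Hodge numbers of the $E_i$ are bounded, since the $E_i$ are geometric fibres of one family over a finitely generated ring.

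(i) Suppose that almost all $\tilde k_i$ have positive characteristic. For a separated $\tilde k_i$-scheme of finite type, let $\beta$ be the total dimension of its rigid cohomology with compact support. We claim that $\beta(E_i)$ is bounded for each separated $\tilde K$-scheme $E$ of finite type. Use induction on $\dim E$. By excision we may add or remove closed subsets of smaller dimension. By \cite[4.1]{dj} we may therefore assume that $E$ is smooth and affine, with a finite \'etale covering $E'$ which is dense open in a smooth projective variety. The trace and Poincar\'e duality \cite{b97a,b97b} give $\beta(E_i)\le\beta(E'_i)$. So we may assume $E$ smooth and projective. Then rigid cohomology is rational crystalline cohomology \cite{b97a}, and $\beta$ is at most the sum of the Hodge numbers.

It remains to see that $h(Y_{i,\eta})=\beta(\tilde Y_i)$, where $\tilde Y_i$ is the special fibre. It is defined over a finitely generated subfield $\kappa\subset\tilde k_i$. Lifting a separating transcendence basis and using Hensel's lemma, we find a complete absolutely unramified discretely valued subfield $k_0\subset k_i$ with residue field $\kappa$. In the same way $k_0^\circ$ embeds in the Witt ring $W(\tilde k_i)$. By \cite{el} there is a smooth affine lift $Y_0$ over $k_0^\circ$. The smooth affine schemes $Y_0\otimes k_i^\circ$ and $Y_i$ are isomorphic modulo some element of the maximal ideal, so their completions are isomorphic. By \ref{inv} and \ref{base},
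$$h(Y_{i,\eta})=h(Y_{0,\eta})=h((Y_0\otimes W(\tilde k_i))_\eta).$$
The last number is the dimension of the Monsky--Washnitzer cohomology of $\tilde Y_i$, which is $\beta(\tilde Y_i)$ by \cite{b97a,b97b}.

(ii) Otherwise almost all $\tilde k_i$ have characteristic $0$, and we lift them to subfields of $k_i^\circ$. For a smooth quasi-projective $\tilde K$-scheme $E$ put $[E]_i=(E_i\otimes k_i^\circ)_\eta$. As above $Y_{i,\eta}\cong[Y\otimes\tilde K]_i$. We show by induction on $\dim E$ that $h([E]_i)$ is bounded.

Let $Z\subset E$ be smooth and closed, of codimension $c>0$. Then $[E]_i-[E-Z]_i$ is the tube of $Z_i$. Choose a finite affine covering of $Z$ on whose members $Z$ is cut out by $c$ \'etale coordinates of $E$. The tubes of its members form a closed covering of the tube of $Z_i$. By the weak fibration theorem \cite{ls}, their intersections have the form $[Z']_i\times\{|t_1|,\dots,|t_c|<1\}$ with $Z'\subset Z$ affine open. These have bounded $h_c$ by \ref{bool}, \ref{disc}, \ref{torus} and induction. So the assertions for $E$ and $E-Z$ are equivalent. Stratifying, we see that the assertion is birationally invariant. By resolution of singularities we may assume $E$ projective, and then GAGA applies.
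\end{pf}

Call an affine $V$-scheme $Y$ {\it toroidal} if it is \'etale over a finitely presented closed subscheme $Z\subset\A_V^N$ such that the coordinates $z_1,\dots,z_N$ are invertible on $Y_K$, and $Z_K\cap\G^N$ is a finite disjoint union of translates of subtori.

\begin{lem}\label{unif} For each affine $V$-scheme $X$ of finite presentation there are finitely many morphisms $Y_\alpha\to X$, with $Y_\alpha$ toroidal, such that the $Y_\alpha(V)$ cover $X(V)$.
\end{lem}

\begin{pf} Descend $X$ to $S=\spec A$, with $A\subset V$ a finitely generated subring. Each point of $X(V)$ factors through one of the reduced irreducible components ${\cal X}$ of $X_A$ which dominate $S$. We use the refinement \cite[Theorem 1.2.9]{te} of de Jong's theorem. It gives projective alterations ${\cal X}'\to{\cal X}$ and $S'\to S$ with regular sources, a compatible morphism $f:{\cal X}'\to S'$ and a normal crossings divisor $D\subset S'$, such that $({\cal X}',f^{-1}D)\to(S',D)$ is log smooth.

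By \cite[3.5]{ka}, ${\cal X}'$ has an \'etale covering by finitely many affine schemes ${\cal Y}$, each \'etale over some $S''\times_{\spec\mathbb Z[Q]}\spec\mathbb Z[P]$. Here $S''$ is affine and \'etale over $S'$, and $Q\to P$ is a chart by fine monoids.

Since $K$ is algebraically closed, $V$-points lift along proper surjections and along \'etale coverings. As $S''\to S$ is generically finite, only finitely many $V$-points of $S''$ lie above the given point of $S$, and their generic points avoid $D$. Let the $Y_\alpha$ be the fibres of the ${\cal Y}$ over these points. Generators of $P$ embed $Z=\spec(V\otimes_{\mathbb Z[Q]}\mathbb Z[P])$ in $\A^N_V$, and they are invertible away from $f^{-1}D$. Finally, $Z_K\cap\G^N$ is empty or a torsor under the diagonalizable group with character group $P^{gp}/Q^{gp}$.
\end{pf}

\begin{lem}\label{toroidal} If $Y$ is toroidal, then $h(Y_{i,\eta})$ is bounded.
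\end{lem}

\begin{pf} Fix one of the translates $\mathbb T$ and a set $I\subset\{1,\dots,N\}$. Let $\Sigma_i\subset Y_{i,\eta}$ be the set of points above $\mathbb T$ with
\begin{gather}|z_j|=1\quad(j\in I),\qquad|z_j|<1\quad(j\notin I).\tag{1}\end{gather}
By the filtration used in \ref{bool}, it suffices to bound $h_c(\Sigma_i)$. If no point of $\mathbb T(K)$ satisfies (1), almost all $\Sigma_i$ are empty. Otherwise let $z^*$ be such a point, and identify $\G^r$ with $\mathbb T$ by $z_j(t)=z_j^*t^{a_j}$. We may assume that the $a_j$, $j\in I$, span $\mathbb Q^e\times0$. Write $t=(t',t'')$ accordingly. Then (1) says that all coordinates of $t'$ have absolute value $1$, and that $t''$ lies in a set $D_i\ni1$ defined by at most $N$ strict monomial inequalities.

Let $\iota:Y'\to Y$ be the base change of the morphism ${\bf G}^e_{m,V}\to Z$, $t'\mapsto z(t',1)$. Then $Y'$ is smooth and affine over $V$. Embed $Y$ in an affine space over $V$, and use maximum norms. Let $R$ be the closed subset of $\Sigma_i\times Y'_{i,\eta}$ defined by
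$$t'(y)=t'(y'),\qquad\|y-\iota y'\|\le\|z(y)-z(\iota y')\|.$$
Consider the maps $R\to\Sigma_i$ and $R\to Y'_{i,\eta}\times D_i$ given by $y$ and by $(y',t''(y))$. Both are proper, since $t'':\Sigma_i\to D_i$ is proper.

Let $L/k_i$ be complete and let $t\in(L^\times)^r$ satisfy (1). Then $z(t',t'')$ and $z(t',1)$ are congruent modulo the proper ideal of $L^\circ$ generated by the coordinates of their difference. By Hensel's lemma, congruence modulo this ideal is a bijection between their fibres in $Y_i(L^\circ)$. So both maps are bijective on $L$-points for all $L$. They are therefore homeomorphisms with trivial residue extensions, and \ref{inv} gives $h_c(\Sigma_i)=h_c(Y'_{i,\eta}\times D_i)$.

If these sets are non-empty, $D_i$ is relatively compact in the torus, because $t''$ is continuous on the compact part of $Y_{i,\eta}$ above $\mathbb T$. Thus \ref{bool} and \ref{torus} give $h_c(\Sigma_i)\le3^N2^rh(Y'_{i,\eta})$, and \ref{smooth} applies.
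\end{pf}

A subset of $\A^n$ is {\it semi-algebraic of complexity $\le c$} if $n\le c$ and it is a Boolean combination of at most $c$ sets $\{|f|\le|g|\}$, with polynomials $f,g$ of degree at most $c$.

\begin{satz}\label{semi} For each $c$ there is a constant $C$, independent of $k$, such that $h_c(T)\le C$ for all relatively compact, locally closed semi-algebraic sets $T$ of complexity $\le c$.
\end{satz}

\begin{pf} In the situation of \ref{ultra}, we first show by induction on $q$ that $h^q(X_{i,\eta})$ is bounded for every affine $V$-scheme $X$ of finite presentation. Let $Y=\sqcup Y_\alpha\to X$ be as in \ref{unif}. For almost all $i$, the compact image of $Y_{i,\eta}$ in $X_{i,\eta}$ contains all $k_i$-points, so it is everything. By \ref{descent},
$$h^q(X_{i,\eta})\le h^q(Y_{i,\eta})+\sum_{p=1}^qh^{q-p}(Y^{[p]}_{i,\eta}),$$
where the fibre products are taken over $X$. This is bounded by \ref{toroidal} and induction.

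Now suppose that $T_i$ are counterexamples over fields $k'_i$, with $h_c(T_i)\to\infty$. After scaling, $T_i\subset\B^n$ with $n$ fixed. An intersection of sets $\{|f_j|\le|g_j|\}$ in $\B^n$ is the projection of $\{f_j=y_jg_j\}\subset\B^n\times\B^m$. By \ref{bool} and \ref{descent}, we obtain a degree $q$ and closed subschemes $X_i$ of a fixed affine space over the valuation rings, given by boundedly many equations of bounded degree, with $h^q(X_{i,\eta})\to\infty$ along a subsequence. By \ref{base} we may replace $k'_i$ by its completed algebraic closure $k_i$. Then the $X_i$ come from a $V$-scheme of finite presentation, a contradiction.
\end{pf}

\section{Algebraization}

\para Fix $\pi\in k$ with $0<|\pi|<1$. Below, $\epsilon$ and its variants lie in $|k^\times|$ and are less than $1$. Write $u\approx_\epsilon v$ if $|u-v|\le\epsilon|u|$. This is an equivalence relation, compatible with products and quotients.

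Let $a=(a_1,\dots,a_N)$ be variables. A {\it Thom family} is a finite set ${\cal P}\subset\mathbb Q[a][t]$ of polynomials of positive degree in $t$, with leading coefficients in $\mathbb Q^\times$, which contains $t$ and the $t$-derivative of each member of degree $\ge2$.

\begin{lem}\label{thom} Let ${\cal P}$ be a Thom family with degrees $\le d$, and let $\epsilon<|d!|$. Let $L/k$ be complete, $a\in L^N$ and $t_0\in L$. Then
$$\{t\in\A^1_L:\ P(a,t)\approx_\epsilon P(a,t_0)\mbox{ for all }P\in{\cal P}\}$$
is a closed disc with centre $t_0$. If its radius is $0$, then $t_0$ is a root of some $P(a,\cdot)$.
\end{lem}

\begin{pf} Impose the conditions in order of increasing degree. The assertion is clear for the linear ones. Suppose that we have arrived at a disc of radius $r>0$, and that the next polynomial $P$ has degree $\ge2$. Write $P'=\sum b_m(t-t_0)^m$. The condition for $P'$ holds on the disc, so $|b_m|r^m\le\epsilon|b_0|$ for $m\ge1$. In particular $b_0\ne0$. Since $\epsilon<|m+1|$ for $m<d$, integration gives $|P(t)-P(t_0)|=|b_0||t-t_0|$ on the disc. So the new condition reads $|t-t_0|\le\epsilon|P(t_0)/b_0|$.
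\end{pf}

The following lemma is a form of Basarab's relative quantifier elimination \cite{ba}. We give a direct proof.

\begin{lem}\label{elim} Given a Thom family ${\cal P}$ and $\epsilon$, there are a finite set ${\cal Q}\subset\mathbb Q[a]$ and an $\epsilon'$ with the following property. Let $L/k$ be complete and algebraically closed, and let $a,a'\in L^N$ satisfy $Q(a)\approx_{\epsilon'}Q(a')$ for all $Q\in{\cal Q}$. Then for each $t\in L$ there is a $t'\in L$ with $P(a,t)\approx_\epsilon P(a',t')$ for all $P\in{\cal P}$.
\end{lem}

\begin{pf} Otherwise take an ultraproduct $K$ of counterexamples, with ${\cal Q}$ exhausting $\mathbb Q[a]$ and $\epsilon'\to0$. Write $u\sim v$ if $u\approx_{\epsilon'}v$ for all $\epsilon'$. We get $a,a',t$ over $K$, with $Q(a)\sim Q(a')$ for all $Q\in\mathbb Q[a]$, for which no $t'$ exists. Let $\mathfrak n$ be the maximal ideal of the valuation ring $O=V[1/\pi]$. Then $K^\times/{\sim}=K^\times/(1+\mathfrak n)$. The finite subgroups of this group lie in $(O/\mathfrak n)^\times$, so they are cyclic.

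Two monic polynomials $F,F'$ with equivalent coefficients have the same roots modulo $\sim$, with multiplicities. This is clear for the root $0$. For $\lambda\neq0$, divide $F(\lambda X)$ and $F'(\lambda X)$ by a largest coefficient of the former. The results have the same reduction modulo $\mathfrak n$, and its order at $X=1$ counts the roots equivalent to $\lambda$.

Let $\alpha_j$ be the roots of $\prod_PP(a,\cdot)$, with multiplicities. For $m\in\mathbb N^{\cal P}$, let $\chi_j(m)$ be the class of $\prod_PP(a,\alpha_j)^{m_P}$. Define $\alpha'_j$ and $\chi'_j$ from $a'$. The elementary symmetric functions in $j$ of these products are polynomials in $a$ over $\mathbb Q$. Hence the families $(\chi_j(m))_j$ and $(\chi'_j(m))_j$ agree up to order for every $m$. The non-zero classes which occur lie in a finitely generated group with cyclic torsion. Embed this group in $\mathbb C^\times$. Then $\chi_j,\chi'_j$ are complex characters of the monoid $\mathbb N^{\cal P}$, and $\sum\chi_j=\sum\chi'_j$. By linear independence of characters, each $\chi_j$ equals some $\chi'_l$.

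Let $\alpha$ be one of the $\alpha_j$ nearest to $t$. We have found an $\alpha'$ with $P(a,\alpha)\sim P(a',\alpha')$ for all $P$. Put $t'=\alpha'+t-\alpha$. Each root $\gamma$ of $P(a,\cdot)$ satisfies $\max(|t-\alpha|,|\alpha-\gamma|)\le|t-\gamma|$. So every term of
$$P(a,t)=\sum_mP^{(m)}(a,\alpha)(t-\alpha)^m/m!$$
has absolute value at most $|P(a,t)|$. Passing to $(a',\alpha',t')$ replaces each term by an equivalent one. Thus $P(a,t)\sim P(a',t')$, a contradiction.
\end{pf}

\para\label{rings} Suppose that the fields $k_i$ of \ref{ultra} extend $k$. Let ${\cal T}_n$ be the ultraproduct of the Tate algebras $k_i\langle x_1,\dots,x_n\rangle$, with its Gauss norm taking values in $|K|$.

An {\it \'etale neighbourhood} is an \'etale $V[x]$-algebra $C$ with $C/\m C=\tilde K[x]$. Their direct limit is the henselization ${\cal N}_n$ of $V[x]$ along $\m$. For almost all $i$ the completion of $C_i$ is $k_i^\circ\langle x\rangle$. So there is a map ${\cal N}_n\to{\cal T}_n$, by which we regard elements of ${\cal N}_n$ as functions. The value of $u\in C$ at an integral point $\xi$, over a complete extension of $k_i$, is its value at the unique integral point of $\spec C_i$ above $\xi$. Thus the $u_i$ are defined by one formula in the language of valued fields, with parameters in $k_i$.

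Let ${\cal B}_n\subset{\cal T}_n$ be the ring of all $f(u_1,\dots,u_r)$, with $r$ arbitrary, $f\in k\langle y_1,\dots,y_r\rangle$ and $u_j\in{\cal N}_n$. It contains $f(b,x)$ for $f\in k\langle z,x\rangle$ and $b\in V^l$. It is stable under the {\it Weierstrass substitutions} $x_j\mapsto x_j\pm x_n^{e_j}$ $(j<n)$. The idea of adjoining henselian functions to obtain Weierstrass preparation with parameters is due to Cluckers and Lipshitz \cite{cl}. We prove the version that we need.

\begin{pro}\label{weier} Let ${\cal G}\subset{\cal B}_n$ be finite, $n\ge1$. After a Weierstrass substitution there are identities $v_g\,g=c_gW_g$ for $g\in{\cal G}$, where $c_g\in K$, the polynomial $W_g\in{\cal B}_{n-1}[x_n]$ is monic, and $v_g\in{\cal B}_n$ is a unit of ${\cal T}_n$ of norm $1$.
\end{pro}

\begin{pf} (i) {\it If $u\in{\cal N}_n$, $0\neq c\in V$ and $\|u\|\le|c|$, then $u/c\in{\cal N}_n$.} Let $u$ lie in the \'etale neighbourhood $C$. The inequality $|u|\le|c|$ holds on the $V$-points of $\spec C$. By model completeness of algebraically closed valued fields, it holds on its points in any valuation ring dominating $V$. For a prime $\mathfrak q\supset\m C$, the normal domain $C_{\mathfrak q}$ is the intersection of the valuation rings dominating it, so $u/c\in C_{\mathfrak q}$. Hence $su\in cC$ for some $s\in1+\m C$, and $s$ is invertible in ${\cal N}_n$.

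Truncating power series, we conclude that each $g\in{\cal B}_n$ with $\|g\|\le1$ has the form $g_0+\pi f_1(u)$, with $g_0\in{\cal N}_n$ and $f_1\in k^\circ\langle y\rangle$. In particular its reduction lies in $\tilde K[x]$.

(ii) {\it If this reduction is monic of degree $d$ in $x_n$, then ${\cal B}_n=g{\cal B}_n+\sum_{l<d}{\cal B}_{n-1}x_n^l$.} It suffices to divide an element $f_2(u)$ with $f_2\in k^\circ\langle y\rangle$, and we may use the same tuple $u$ for $f_1$ and $f_2$. Choose an \'etale neighbourhood $C$ containing $g_0$ and $u$. Put $C'={\cal N}_{n-1}\otimes_{V[x_1,\dots,x_{n-1}]}C$. The ${\cal N}_{n-1}$-algebra $C'/(g_0)$ is of finite type, and it is finite modulo $\m$. As ${\cal N}_{n-1}$ is henselian along $\m$, Zariski's main theorem splits it into a finite algebra and an algebra which vanishes modulo $\m$. Invert an element of $1+\m C'$ to remove the second factor. By Nakayama's lemma, $C'/(g_0)$ is then spanned by the $x_n^l$, $l<d$.

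Enlarge $u$ to a system of algebra generators of $C'$ containing $x_n$ and $g_0$. Write each $u_j$, and also $x_n^d$, as an element of $g_0{\cal N}_{n-1}[u]+\sum_{l<d}{\cal N}_{n-1}x_n^l$. Let $u'$ list the coefficients from ${\cal N}_{n-1}$ which occur. Let $E$ be the quotient of $k^\circ\langle y,y'\rangle$ by the closed ideal generated by these finitely many relations between $u$ and $u'$. It maps to $k_i^\circ\langle x\rangle$ for almost all $i$. By construction,
$$E=gE+\sum_{l<d}k^\circ\langle y'\rangle x_n^l+\pi E.$$
Successive approximation removes the term $\pi E$.

(iii) {\it If $g\in{\cal B}_n$, $c\in K$ and $\|g\|=|c|\ne0$, then $g/c\in{\cal B}_n$.} Write $g=f(u)$, with $u$ in an \'etale neighbourhood $C$. Descend $C$, $u$ and the $V$-point of $\spec C$ above the origin to a finitely presented $k^\circ$-algebra $A$ mapping to $V$. Completing $\pi$-adically and inverting $\pi$, we get affinoid algebras $A'\to D$ and an element $G\in D$. There is a map $D\to{\cal B}_n$ which sends $A'$ to constants and $G$ to $g$.

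The ideal $J\subset D$ of the section satisfies $D/J^m=A'[x]/(x)^m$ for all $m$. Let $\mathfrak a\subset A'$ be the ideal generated by the Taylor coefficients $G_\nu$ of $G$. Then $G\in\mathfrak aD+J^m$ for all $m$. By Krull's intersection theorem there is an $e\in1+J$ such that $eG$ is a finite sum $\sum G_\nu d_\nu$, with $d_\nu\in D$. The $G_\nu$ map to the Taylor coefficients of $g$, which lie in $cV$. Writing $e$ also for its image in ${\cal B}_n$, we get $e\cdot(g/c)\in{\cal B}_n$.

Since $e(0)=1$, we can multiply $e$ by an element of $V$ to get $\|e\|=1$. After a substitution and a further scaling, its reduction is monic in $x_n$. Divide $e\cdot(g/c)$ by $e$ as in (ii). Uniqueness of Weierstrass division in the $k_i\langle x\rangle$ gives $g/c\in{\cal B}_n$.

(iv) For $g=0$ take $c_g=0$ and $v_g=W_g=1$. For the other $g$, by (iii) and (i) there are one substitution and constants $c_g$ such that all $g/c_g$ lie in ${\cal B}_n$, have norm $1$ and have reduction monic in $x_n$, say of degree $d_g$. By (ii), $x_n^{d_g}=v_g\,g/c_g+r_g$. Put $W_g=x_n^{d_g}-r_g$. Then $v_g$ is a unit of norm $1$ by classical Weierstrass preparation \cite[5.2.2]{bgr}.
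\end{pf}

\begin{satz}\label{alg} Let $Y\subset\B^l\times\B^n$ be Zariski closed. There is a $c$ such that for each algebraically closed complete $L/k$ and each $b\in\B^l(L)$ there is a compact semi-algebraic set $S$ over $L$, of complexity $\le c$, with $H^*(Y_b)\cong H^*(S)$.
\end{satz}

\begin{pf} Otherwise choose $b_i\in\B^l(k_i)$ for which complexity $\le i$ does not suffice. They define $b\in V^l$. Let ${\cal G}_n\subset{\cal B}_n$ consist of the equations $f(b,x)$ of $Y$.

(i) We make the following construction for $m=n,\dots,1$. Apply \ref{weier} to ${\cal G}_m\subset{\cal B}_m$. Perform the substitution, which involves only $x_1,\dots,x_m$, in all data constructed so far. This preserves the earlier identities and replaces $Y_{b_i}$ by an isomorphic space. Let $a_m$ be the tuple of the non-leading coefficients of the $W_g$, $g\in{\cal G}_m$. Let ${\cal P}_m$ be the Thom family generated by the corresponding generic monic polynomials of positive degree.

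Choose $\epsilon_m$ small enough for \ref{thom}, with $\epsilon_m\le\min(\epsilon_{m+1},\epsilon'_{m+1})$ if $m<n$. Let ${\cal Q}_m$ and $\epsilon'_m$ be given by \ref{elim} for ${\cal P}_m$ and $\epsilon_m$. Put
$${\cal G}_{m-1}=\{Q(a_m):Q\in{\cal Q}_m\}\subset{\cal B}_{m-1}.$$
Finally, for $g\in{\cal G}_m$ choose $v_g^0\in{\cal N}_m[1/\pi]$ with $\|v_g-v_g^0\|\le\epsilon_m$.

(ii) From now on we work over $k_i$, for almost all $i$, and omit the index $i$. Points have values in algebraically closed complete extensions. Introduce coordinates $y=(y_{m,P})$ for $1\le m\le n$ and $P\in{\cal P}_m$, and put $\xi_m=y_{m,t}$. Say that $x\in\B^m$ {\it matches} $y$ if
$$P(a_j(x_1,\dots,x_{j-1}),x_j)\approx_{\epsilon_j}y_{j,P}\qquad\mbox{for all }j\le m,\ P\in{\cal P}_j.$$
For $g\in{\cal G}_m$, let $w_g$ be the coordinate of $y$ belonging to $W_g$, or $1$ if $W_g=1$. Where $|\xi_1|,\dots,|\xi_m|\le1$, put
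$$\gamma_g(y)=c_gw_g/v_g^0(\xi_1,\dots,\xi_m).$$
For the constants $g\in{\cal G}_0$ put $\gamma_g=g$. If $x\in\B^m$ matches $y$ and $m\geq1$, then $|x_j-\xi_j|\le\epsilon_m$ for $j\le m$. Hence $v_g(x)\approx_{\epsilon_m}v^0_g(\xi)$, and
\begin{gather}g(x)\approx_{\epsilon_m}\gamma_g(y)\qquad(g\in{\cal G}_m).\tag{2}\end{gather}
Let $\Phi_m(y)$ be the condition that $|\xi_1|,\dots,|\xi_m|\le1$ and that there exist $a,t$ with
$$P(a,t)\approx_{\epsilon_m}y_{m,P}\quad(P\in{\cal P}_m),\qquad Q(a)\approx_{\epsilon'_m}\gamma_{Q(a_m)}(y)\quad(Q\in{\cal Q}_m).$$

{\it Claim: if $x\in\B^{m-1}$ matches $y$, then some $(x,x_m)\in\B^m$ matches $y$ if and only if $\Phi_m(y)$ holds.}

By (2) we have $Q(a_m(x))\approx_{\epsilon'_m}\gamma_{Q(a_m)}(y)$ for all $Q\in{\cal Q}_m$; for $m=1$ this is an equality. So if $x_m$ exists, we can take $(a,t)=(a_m(x),x_m)$. Conversely, given $a$ and $t$, we have $Q(a)\approx_{\epsilon'_m}Q(a_m(x))$. Then \ref{elim} provides $x_m$, and $|x_m|=|\xi_m|\le1$. This proves the claim.

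(iii) Let $R$ be the set of $(x,y)$ such that $x\in Y_b$ matches $y$. It is closed and bounded, hence compact. Let $S$ be its image in the $y$-space. By the claim and (2), $S$ is defined by $\Phi_1,\dots,\Phi_n$ and the equations $\gamma_g(y)=0$, $g\in{\cal G}_n$. By \ref{rings}, this is a formula of the language of valued fields in which only the parameters depend on $i$. By quantifier elimination for algebraically closed valued fields, $S$ is semi-algebraic of bounded complexity.

Forgetting the coordinates of $y$ one by one factors $R\to Y_b$ into maps whose fibres are closed discs. So $H^*(Y_b)\cong H^*(R)$ by \ref{disc}.

Let $R_m$ be the compact image of $R$ under forgetting $x_{m+1},\dots,x_n$. Thus $R_n=R$ and $R_0=S$. By the claim, $R_m$ consists of all $(x,y)$ such that $y\in S$ and $x\in\B^m$ matches $y$. The geometric fibres of $R_m\to R_{m-1}$ are therefore non-empty closed discs, by \ref{thom}. Each contains a point which is algebraic over the residue field of the base point: by density if the radius is positive, and by the last assertion of \ref{thom} otherwise. So \ref{disc} applies, and $H^*(S)\cong H^*(R)$. For large $i$ this contradicts the choice of $b_i$.
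\end{pf}

\section{The finiteness theorem}

For $T\subset B\times X$ and $b\in B(L)$, the fibre $T_b$ is the preimage of $T$ in $X_L$.

\begin{satz}\label{compact} Let $T\subset\B^l\times\B^n$ be a Boolean combination of images of morphisms of affinoid spaces. There is a $C$ such that $h_c(T_b)\le C$ for all complete $L/k$ and all $b\in\B^l(L)$ for which $T_b$ is locally closed.
\end{satz}

\begin{pf} For Zariski closed $T$, combine \ref{base}, \ref{alg} and \ref{semi}. This case already covers the fibres of any morphism of affinoid spaces, by \ref{inv}. The image $A$ of a morphism is the projection of its graph, a Zariski closed set $P\subset\B^l\times\B^n\times\B^m$. Then $A_b$ is the projection of $P_b$, and the $(P_b)^{[p]}$ are the fibres of the Zariski closed sets $P^{[p]}$. So $h(A_b)$ is bounded by \ref{descent}, applied for $q\le2n$. An intersection of images is the image of a fibre product, so \ref{bool} finishes the proof.
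\end{pf}

A {\it box} in $[0,1]^s$ is a product of compact intervals, which may be points. A {\it sign set} is a union of products of the sets $\{0\}$ and $(0,1]$.

\begin{lem}\label{cube} There are constants $c_s$ with the following property. Let ${\cal F}$ be a bounded below complex of sheaves of vector spaces on $[0,1]^s$, and write $h(E)=\dim\mathbb H^*(E,{\cal F}|_E)$. If $h(Q)\le C$ for all boxes $Q$, then $h(P\cap Q)\le c_sC$ for all boxes $Q$ and all sign sets $P$.
\end{lem}

\begin{pf} Put $c_0=1$ and use induction on $s$. Suppose first that $0\notin Q$, say $Q=J\times Q'$ with $0\notin J$. Then $P\cap Q=J\times(P'\cap Q')$ for a sign set $P'$. Apply the induction hypothesis to the derived direct image of ${\cal F}|_{J\times[0,1]^{s-1}}$ on $[0,1]^{s-1}$. By \ref{germs}(b) we get $h(P\cap Q)\le c_{s-1}C$.

Now let $0\in Q$ and $E=P\cap Q$. For $r>0$, let $E_{\ge r}$, $E_{=r}$ and $E_{\le r}$ be the parts of $E$ where the largest coordinate is $\ge r$, $=r$ and $\le r$. Each of the first two is the intersection of $P$ with a union of at most $s$ boxes avoiding $0$. By \ref{germs}(c), both have $h\le C'=2^sc_{s-1}C$.

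If $0\notin P$, the interiors of the $E_{\ge r}$ exhaust $E$. Finite dimensionality gives the Mittag-Leffler condition. Hence $\mathbb H^*(E)=\varprojlim\mathbb H^*(E_{\ge r})$, which has dimension at most $C'$.

If $0\in P$, the Mayer--Vietoris sequence shows that the kernel of $\mathbb H^*(E)\to\mathbb H^*(E_{\le r})$ has dimension at most $2C'$. These kernels increase as $r\to0$, and the direct limit of the targets is $\mathbb H^*(\{0\})$. So $h(E)\le C+2C'$. We may take $c_s=1+2^{s+1}c_{s-1}$.
\end{pf}

\begin{satz}\label{main} Let $X$ be a quasi-compact smooth dagger space, $B$ an affinoid space and $T\subset X\times B$ subanalytic. There is a $C$ such that $h(T_b)\le C$ for all complete $L/k$ and all $b\in B(L)$.
\end{satz}

\begin{pf} (i) Intersections of members of a finite affinoid covering of $X$ are semianalytic in each of these members, by the Gerritzen--Grauert theorem. So by \ref{germs}(c) we may assume that $X$ is affinoid and $T$ is subanalytic in the affinoid space $X\times B$. Using closed immersions and \ref{inv}, we may assume that $T$ is subanalytic in $\Pi=\B^l\times\B^n$. By \ref{basic}, it is a Boolean combination of basic sets $A_1,\dots,A_s$.

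(ii) Let $A$ be one of them, given by functions $f_\mu$ and polyradii $\sigma<r$. Choose $\rho_\nu\in\Gamma$ with $\sigma_\nu<\rho_\nu<r_\nu$. For $x\in\Pi$, let $\delta(x)$ be the minimum, over the fibre of $\Pi\times\B^m(\rho)$ at $x$, of
$$\min\Big(1,\ \max_{\mu,\nu}\Big(0,\ |f_\mu|,\ \frac{|y_\nu|-\sigma_\nu}{\rho_\nu-\sigma_\nu}\Big)\Big).$$
For $0\le u<1$, the set $\{\delta\le u\}$ is the projection of
$$\{|f_\mu|\le u,\quad|y_\nu|\le\sigma_\nu+u(\rho_\nu-\sigma_\nu)\quad\mbox{for all }\mu,\nu\},$$
so it is compact. For $0<u\le1$, the set $\{\delta<u\}$ is the projection of the corresponding set with strict inequalities. It is open because $\Pi\times\A^m\to\Pi$ is an open map. Hence $\delta$ is continuous, and $A=\delta^{-1}(0)$.

Let $k'/k$ be finite with all $\rho_\nu\in|k'^\times|$. Over $k'$, consider the set of $(x,w_0,w)\in\Pi\times\B^1\times\B^m(\rho)$ for which some $y\in\B^m(\rho)$ satisfies $|f_\mu(x,y)|\le|w_0|$ and $|y_\nu|\le|w_\nu|$ for all $\mu,\nu$. Consider also its variant with strict inequalities. Both are subanalytic, since $\rho<r$. Over an extension of $k'$ with value group $\mathbb R_{>0}$, all the above sets $\{\delta\le u\}$ and $\{\delta<u\}$ are fibres of these two families.

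(iii) Doing this for each $A_j$ gives a continuous map $\Delta=(\delta_1,\dots,\delta_s):\Pi\to[0,1]^s$, with $T=\Delta^{-1}(P)$ for a sign set $P$. For a box $Q$, the compact set $\Delta^{-1}(Q)_b$ is cut out by some of the conditions $\delta_j\le u_j$ and the negations of some of the conditions $\delta_j<u'_j$. By (ii), after an extension of $L$ it is a fibre of one of at most $4^s$ subanalytic families, defined over a finite extension of $k$. These families do not depend on $Q$, $L$ or $b$. Thus \ref{basic}, \ref{compact} and \ref{base} give a constant $C_0$ with
$$h(\Delta^{-1}(Q)_b)\le C_0\qquad\mbox{for all }Q,\ L,\ b.$$
Let $\Delta_b:\B^n_L\to[0,1]^s$ be the induced map. By \ref{germs}(b), Lemma \ref{cube} applies to $R\Delta_{b*}(\Omega^\bullet_{\A^n_L}|_{\B^n_L})$ and gives $h(T_b)\le c_sC_0$.
\end{pf}

\begin{kor}\label{image} Let $f_j:Y_j\to X$ be finitely many morphisms of quasi-compact dagger spaces, with $X$ smooth. Every Boolean combination of the $f_j(Y_j)$ has finite dimensional de Rham cohomology.
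\end{kor}

\begin{pf} The preimage of an affinoid $X_\alpha\subset X$ in $Y_j$ is a finite union of affinoid dagger spaces. Embed one of them in $\B^m$. The graph of $f_j$ on it is cut out in $X_\alpha\times\B^m$ by functions which converge on $X_\alpha\times\B^m(r)$ for some $r>1$. So $f_j(Y_j)\cap X_\alpha$ is subanalytic, and \ref{main} applies with $B$ a point.
\end{pf}

\end{document}
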